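\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem*{teorA}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exemplo}[teor]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}\newcommand{\ot}{\otimes}
\newcommand{\wG}{\widehat\Gamma}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\BrPic}{BrPic}\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\rad}{rad}
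\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\Vect}{Vec}

\begin{document}
\title{Universality of the moduli of liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an affine scheme of finite type over $\Z$. We construct a Grothendieck ring, a Cartan matrix and a Drinfeld center such that the complex finite tensor categories having these invariants are in bijection with the points of an open subset of $Y\times\mathbb A^N$ that surjects onto $Y$. They are all representation categories of liftings of one exterior algebra over a cyclic group. Thus Ocneanu rigidity, which makes the corresponding set finite for fusion categories, is replaced in the non-semisimple case by Mn\"ev universality. The proof realizes liftings as finite subgroups of a symplectic group together with a Lagrangian subspace, and reads a matroid off the dimensions of the simple modules.
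\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the shape that a classification of finite-dimensional complex Hopf algebras, or of finite tensor categories, can take.

\subsection*{Background}
In the semisimple case the classification is discrete: by Ocneanu rigidity, a based ring is the Grothendieck ring of finitely many fusion categories \cite{ENO1}. Without semisimplicity there are continuous families of Hopf algebras of a fixed dimension, see for instance \cite{AS1,BDG}. Etingof and Gelaki \cite{EG1} showed that there are even continuous families of tensor structures on a fixed abelian category, with a fixed Grothendieck ring. Their examples are direct sums of Clifford algebras. That paper is the closest predecessor of the present one, and we use Hopf algebras of the same kind.

One may then ask what replaces Ocneanu rigidity. Once the standard invariants are fixed, which spaces parametrize the remaining possibilities, and over which fields are they defined?

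\subsection*{Liftings and finite subgroups}
The lifting method \cite{AS1,AS2} presents a pointed Hopf algebra as a deformation, or \emph{lifting}, of a bosonized Nichols algebra. For abelian groups the deformation parameters fill an affine space, and all liftings are cocycle deformations of one another \cite{Ma,AGI}. Bagio, Garc\'ia and M\'arquez \cite{BGM} gave these parameters a geometric meaning in connected Cartan type: they are the entries of a unipotent matrix that conjugates a finite diagonal subgroup of a Borel subgroup.

We take from \cite{BGM} the idea that a lifting records the position of a finite subgroup relative to a flag. For exterior algebras, the ambient group is the symplectic group found by Bontea and Nikshych \cite{BN}, and the flag is a Lagrangian subspace. In this case the geometric picture describes arbitrary tensor categories and not only liftings. This is what allows us to prove that our lists are complete.

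\subsection*{Main results}
The \emph{numerical type} of a finite tensor category is its Grothendieck ring, with the basis of simple objects, together with its Cartan matrix.

\begin{teorA}
Let $Y$ be an affine scheme of finite type over $\Z$. There are a numerical type $\mathcal N$, a braided tensor category $\cZ$, an open subscheme $U\subseteq Y\times\mathbb A^N$ that surjects onto $Y$, and a family $(H_y)$ of finite-dimensional Hopf algebras over $U_\Q$, with the following properties.
\begin{enumerate}
\item[(a)] The Hopf algebras $H_y$, $y\in U(\C)$, are pointed, with cyclic group of group-like elements. They are all isomorphic as algebras and as coalgebras.
\item[(b)] Each $\Rep H_y$ has numerical type $\mathcal N$ and Drinfeld center $\cZ$.
\item[(c)] Every complex finite tensor category with numerical type $\mathcal N$ and Drinfeld center $\cZ$ is equivalent to $\Rep H_y$ for exactly one $y\in U(\C)$.
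\end{enumerate}
\end{teorA}

The essential point is (c), where no fiber functor is assumed. It shows that the complete list of categories with given invariants can be non-unirational, or can have arbitrarily many components. It also has arithmetic consequences (Corollary \ref{cor:fields}). Some category with invariants $(\mathcal N,\cZ)$ is defined over $K\subseteq\C$ if and only if $Y$ has a $K$-point. In particular, the invariants can force any prescribed algebraic number, up to conjugacy, into every field of definition. Non-cyclotomic fields of definition were first found, for fusion categories, by Morrison and Snyder \cite{MS}.

We deduce the Main Theorem from Theorem \ref{teo:main}, which produces the realization space of any plane matroid with a frame, and from the universality theorem of Mn\"ev \cite{Mn,La}. The use of that theorem to show that a moduli problem is as complicated as possible goes back to Vakil \cite{Va}. The passage between point configurations and torus orbits in a Grassmannian is that of \cite{GGMS}.

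The result is negative in nature, and it leaves the large positive problems of the subject untouched. It does not decide whether Hopf algebras of square-free dimension are semisimple (dimension $pq$ is settled in \cite{ZLY,EN}). Nor does it decide whether each dimension has finitely many Morita classes, since each of our families lies in a single one. Our statements concern complex points, and we make no claim about nilpotent structure on moduli spaces.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:geom} gives the geometric realization. In Section \ref{sec:matroid} we attach liftings to a matroid and prove the main results. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We work over $\C$ and follow \cite{EGNO}. All tensor categories are finite. Drinfeld centers $\cZ(\cC)$ are compared as braided categories, and $\cZ(\Rep H)$ is identified with the category of Yetter--Drinfeld modules over $H$. From now on $\Gamma$ is a cyclic group of odd order $m$, with character group $\wG$.

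\subsection{Graded extensions}\label{subsec:ext}
Let $\cD$ be a tensor category. The group $\BrPic(\cD)$ of invertible bimodule categories is isomorphic to the group of braided autoequivalences of $\cZ(\cD)$ \cite{DN1}. The autoequivalence $\alpha_\cM$ attached to $\cM$ is characterized by natural isomorphisms of bimodule functors
\begin{equation}\label{eq:alpha}
S\ot Z\simeq\alpha_\cM(Z)\ot S,\qquad S\in\cM,\ Z\in\cZ(\cD).
\end{equation}

A $\Gamma$-extension of $\cD$ is a faithfully graded tensor category $\cC=\bigoplus_\gamma\cC_\gamma$ with $\cC_1=\cD$. It gives a homomorphism $c_\cC:\Gamma\to\BrPic(\cD)$, $\gamma\mapsto\cC_\gamma$, and an action of $\Gamma$ on $\cZ(\cD)$. The degree $1$ part of $\cZ(\cC)$ is the equivariantization $\cZ(\cD)^\Gamma$. Indeed, by \eqref{eq:alpha}, extending a half-braiding from $\cD$ to $\cC$ amounts to choosing an equivariant structure.

For $\omega\in H^3(\Gamma,\C^\times)$, let $\cC^\omega=\bigoplus_\gamma\cC_\gamma\boxtimes(\Vect_\Gamma^\omega)_\gamma$. We use the following case of the classification of extensions, proved in \cite{ENO2} for fusion categories and in \cite{DN2} for finite tensor categories.

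\begin{teor}\label{teo:ENO}
Assume that the number of invertible objects of $\cZ(\cD)$ is prime to $m$. If $\cC,\cC'$ are $\Gamma$-extensions of $\cD$ with $c_\cC=c_{\cC'}$, then $\cC'\simeq\cC^\omega$ for some $\omega$.
\end{teor}

\subsection{The Nichols Hopf algebras}\label{subsec:Ed}
Let $V$ have basis $x_1,\dots,x_d$, $d\geq1$. Let $E(d)=\Lambda(V)\#\C\langle u\rangle$, where $u^2=1$, $ux=-xu$ and $\Delta(x)=x\ot1+u\ot x$ for $x\in V$. From now on $\cD=\Rep E(d)$. Its simple objects are $\one$ and the sign character $\chi$.

\begin{teor}[\cite{EG3}]\label{teo:EG}
A tensor category with exactly two simple objects, both invertible, and with Frobenius--Perron dimension greater than $32$, is equivalent to $\Rep E(d)$ for some $d$.
\end{teor}

The invertible objects of $\cZ(\cD)$ are $\one$ and $\chi$, the latter with coaction given by $u$. For $v\in V$ and $\xi\in V^*$, let $E_{v,\xi}$ be the Yetter--Drinfeld module with basis $e_0,e_1$, in which $e_0$ spans a copy of $\one$ and
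\[
ue_1=-e_1,\qquad xe_1=\xi(x)e_0,\qquad e_1\mapsto u\ot e_1+v\ot e_0 .
\]
These modules identify $W:=\Ext^1_{\cZ(\cD)}(\chi,\one)$ with $V\oplus V^*$, see \cite{BN}. The squared braiding of $E_{v,\xi}$ and $E_{v',\xi'}$ sends $e_1\ot e_1'$ to
\begin{equation}\label{eq:form}
e_1\ot e_1'+\big(\xi'(v)-\xi(v')\big)\,e_0\ot e_0' .
\end{equation}
So $W$ has a natural symplectic form, with values in $\operatorname{Hom}(\chi\ot\chi,\one)$.

\begin{teor}[\cite{BN}]\label{teo:BN}
The action on $W$ gives a surjection $\rho:\BrPic(\cD)\to\PSp(W)$ with kernel of order $2$, and $\BrPic(\cD)\simeq\PSp(W)\times\Z/2$.
\end{teor}

Let $\mathcal G\subset\BrPic(\cD)$ be the subgroup generated by the squares. It contains all elements of odd order, and we identify it with $\PSp(W)$ through $\rho$.

The kernel of the forgetful map $W\to\Ext^1_\cD(\chi,\one)$ is the Lagrangian subspace $L=V$. So $\Ext^1_\cD(\chi,\one)=W/L=V^*$, and we write $E_\xi\in\cD$ for the extension with class $\xi$. Let $P\subset\PSp(W)$ be the stabilizer of $L$, and put
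\[
\kappa(g)=\dim\,(L+gL)/L .
\]
By the Bruhat decomposition, the double cosets of $P$ are the fibers of $\kappa:\PSp(W)\to\{0,\dots,d\}$.

\subsection{Matroids}
A \emph{plane matroid} $M$ will mean a simple matroid of rank $3$ on $\{1,\dots,k\}$ in which $1,2,3,4$ form a \emph{frame}, that is, any three of them are independent. Its realization space $\Real(M)$ is the affine scheme of configurations of $k$ labelled points of $\mathbb P^2$ whose dependent sets are those of $M$, up to projective equivalence.

\begin{teor}[\cite{Mn}, in the form of {\cite[Th\'eor\`eme 1.14]{La}}]\label{teo:Mnev}
For every affine scheme $Y$ of finite type over $\Z$ there is a plane matroid $M$ such that $\Real(M)$ is isomorphic to an open subscheme of some $Y\times\mathbb A^N$ that surjects onto $Y$.
\end{teor}

\section{Liftings as finite subgroups of the symplectic group}\label{sec:geom}

\subsection{Liftings of exterior algebras}
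Let $G=\langle u\rangle\times\wG$, a cyclic group of order $2m$. Take $w_1,\dots,w_d\in\wG$ and a symmetric matrix $\lambda$. The Hopf algebra $H(w,\lambda)$ is generated by $G$ and $V$, with $\wG$ central and
\[
ux_s=-x_su,\qquad x_sx_t+x_tx_s=\lambda_{st}(1-w_sw_t),\qquad \Delta(x_s)=x_s\ot1+uw_s\ot x_s .
\]
These are the liftings of $H(w,0)=\Lambda(V)\#\C G$ \cite{AS1}. They are cocycle deformations of $H(w,0)$ \cite{Ma,AGI}. Hence they all have the same coalgebra, and their representation categories have the same Drinfeld center.

Since $\wG$ is central, $H(w,\lambda)=\bigoplus_{\gamma\in\Gamma}H_\gamma$, where $h\in\wG$ acts on $H_\gamma$ by $\gamma(h)$. We have $H_1=E(d)$, so $\Rep H(w,\lambda)=\bigoplus_\gamma\Rep H_\gamma$ is a $\Gamma$-extension of $\cD$. Define a symmetric form $\beta_\gamma$ on $V$ by
\[
\beta_\gamma(x_s,x_t)=\lambda_{st}\big(1-\gamma(w_sw_t)\big).
\]

To an invertible $\cD$-bimodule category $\cM$ we attach two invariants:
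\begin{align*}
N(\cM)&=\{\xi\in W/L:\ E_\xi\ot S\text{ is a split extension for all simple }S\in\cM\},\\
s(\cM)&=\textstyle\sum_{S\text{ simple}}\FPdim\underline{\operatorname{End}}(S).
\end{align*}
If $\cM$ is a component of an extension, then $\underline{\operatorname{End}}(S)=S\ot S^*$, so $s(\cM)=\sum_S\FPdim(S)^2$.

Part (a) of the next proposition is essentially in \cite{EG1}.

\begin{prop}\label{prop:Cliff}
Let $n=\rk\beta_\gamma$.
\begin{enumerate}
\item[(a)] The algebra $H_\gamma$ depends only on $d$ and $n$, and $s(\Rep H_\gamma)=2^{n+1}$. If $n$ is even, then $H_\gamma\simeq M_{2^{n/2}}(\C)\ot E(d-n)$ as algebras.
\item[(b)] $N(\Rep H_\gamma)$ is the image of $\beta_\gamma:V\to V^*$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) $H_\gamma$ is the Clifford algebra of the orthogonal sum of $(V,\beta_\gamma)$ and a non-degenerate line $\C u$. Its Jacobson radical is generated by $\rad\beta_\gamma$, and the quotient is a non-degenerate Clifford algebra on $n+1$ generators. For even $n$, the Clifford algebra of a complement of $\rad\beta_\gamma$ in $V$ is a matrix algebra and splits off as a tensor factor.

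(b) Let $S$ be simple. On $E_\xi\ot S$, an element $x\in V$ acts by
\[
x(e_0\ot a)=e_0\ot xa,\qquad x(e_1\ot a)=\xi(x)e_0\ot a-e_1\ot xa .
\]
A splitting $e_1\ot a\mapsto e_1\ot a+e_0\ot\varphi(a)$ is therefore the same as an operator $\varphi$ on $S$ with $u\varphi=-\varphi u$ and $x\varphi+\varphi x=-\xi(x)$ for all $x\in V$. If $\xi=\beta_\gamma(v,-)$, take $\varphi=-v$. Conversely, $\rad\beta_\gamma$ acts by zero on $S$, so the existence of $\varphi$ forces $\xi$ to vanish on $\rad\beta_\gamma$.
\end{proof}

\subsection{Dimensions of simple objects and relative position}

\begin{lema}\label{lem:P}
Every element of $P\subset\mathcal G$ is induced by a tensor autoequivalence of $\cD$.
\end{lema}

\begin{proof}
Let $P'\subseteq\PSp(W)$ be the image under $\rho$ of the tensor autoequivalences. They commute with the forgetful functor, so $P'\subseteq P$. The Hopf automorphisms $\GL(V)$ of $E(d)$ give the Levi subgroup of $P$ that stabilizes $V$ and $V^*$.

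The element $J=1\ot1+x_1u\ot x_1$ is a twist that commutes with $\Delta(E(d))$, so it defines a tensor structure on the identity functor. Take $\xi$ with $\xi(x_1)=1$. The self-braiding of $E_{0,\xi}$ sends $e_1\ot e_1$ to $-e_1\ot e_1$. After conjugation by $J$ it sends $e_1\ot e_1$ to $-e_1\ot e_1\pm2\,e_0\ot e_0$. Thus this autoequivalence does not preserve $V^*$, and $P'$ is larger than the Levi subgroup. The unipotent radical of $P$ is a simple $\GL(V)$-module, so $P'=P$.

Finally, the squares of these autoequivalences lie in $\mathcal G$, and the connected group $P$ is generated by its squares.
\end{proof}

\begin{prop}\label{prop:distance}
If $\cM\in\mathcal G$ and $g=\rho(\cM)$, then
\[
N(\cM)=(L+gL)/L,\qquad s(\cM)=2^{\kappa(g)+1}.
\]
\end{prop}

\begin{proof}
Let $Z\in\cZ(\cD)$ be an extension with class in $L$. It splits in $\cD$, so $S\ot Z$ splits for every $S\in\cM$. By \eqref{eq:alpha}, $\alpha_\cM(Z)\ot S$ splits too. Hence
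\begin{equation}\label{eq:incl}
(L+gL)/L\subseteq N(\cM).
\end{equation}

Twisting either action on $\cM$ by an autoequivalence of $\cD$ changes neither $\dim N(\cM)$ nor $s(\cM)$. By Lemma \ref{lem:P}, both numbers depend only on $\kappa(g)$.

To compute them, take $\Gamma=\Z/3$, all $w_s$ equal to a generator of $\wG$, and $\lambda$ of rank $n$. For $\gamma\ne1$, the bimodule category $\cM_n=\Rep H_\gamma$ has odd order, so it lies in $\mathcal G$. By Proposition \ref{prop:Cliff}, $\dim N(\cM_n)=n$ and $s(\cM_n)=2^{n+1}$. So $n\mapsto\kappa(\cM_n)$ is injective on $\{0,\dots,d\}$, and $\kappa(\cM_n)\le n$ by \eqref{eq:incl}. It follows that $\kappa(\cM_n)=n$ for all $n$. Both formulas follow.
\end{proof}

\subsection{The geometric realization}
Let $\cC$ be a $\Gamma$-extension of $\cD$. Since $m$ is odd, $c_\cC$ takes values in $\mathcal G$ and lifts uniquely to a representation $\tau_\cC:\Gamma\to\Sp(W)$.

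\begin{teor}\label{teo:geom}
Let $\cC$, $\cC'$ be $\Gamma$-extensions of $\cD$, and write $\tau=\tau_\cC$.
\begin{enumerate}
\item[(a)] $s(\cC_\gamma)=2^{\kappa(\tau(\gamma))+1}$ and $N(\cC_\gamma)=(L+\tau(\gamma)L)/L$.
\item[(b)] If $\tau_{\cC'}=g\tau g^{-1}$ for some $g\in\Sp(W)$ with $gL=L$, then $\cC'\simeq\cC^\omega$ for some $\omega\in H^3(\Gamma,\C^\times)$.
\item[(c)] The invertible objects of degree $1$ in $\cZ(\cC)$ form a group $\wG\times\langle\tilde\chi\rangle$, with $\tilde\chi$ of order $2$. For $h\in\wG$, the dimension of $\Ext^1_{\cZ(\cC)}(\tilde\chi\ot h,\one)$ is the multiplicity of $h$ in $\tau$.
\end{enumerate}
\end{teor}

\begin{proof}
Part (a) is Proposition \ref{prop:distance}.

For (b), change the identification $\cC_1=\cD$ by an autoequivalence inducing $g$, which exists by Lemma \ref{lem:P}. Then $c_\cC=c_{\cC'}$, and Theorem \ref{teo:ENO} applies.

For (c), recall that the degree $1$ part of $\cZ(\cC)$ is $\cZ(\cD)^\Gamma$. The equivariant structures on $\one$ form the group $\wG$. Those on $\chi$ form a torsor over $\wG$, because $\Gamma$ is cyclic. As $m$ is odd, exactly one of them, $\tilde\chi$, has trivial square. It makes $W$ a linear representation of $\Gamma$ lifting $\rho c_\cC$. This representation preserves the form \eqref{eq:form}, since $\tilde\chi\ot\tilde\chi\simeq\one$ equivariantly. So it is $\tau$. Finally, $\Ext^1$ in the equivariantization is the space of $\Gamma$-invariants of $\Ext^1$ in $\cZ(\cD)$, and $\tau$ is self-dual.
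\end{proof}

\begin{lema}\label{lem:center}
Assume that $w_1,\dots,w_d$ generate $\wG$, and let $\cZ=\cZ(\Rep H(w,0))$.
\begin{enumerate}
\item[(a)] If $\cC$ is a $\Gamma$-extension of $\cD$ with $\cZ(\cC)\simeq\cZ$, then the weights of $\tau_\cC$ are $w_1^{\pm1},\dots,w_d^{\pm1}$, up to an automorphism of $\Gamma$.
\item[(b)] If moreover $m$ is square-free and $\cZ(\cC^\omega)\simeq\cZ$, then $\omega$ is trivial.
\end{enumerate}
\end{lema}

\begin{proof}
(a) A one-dimensional Yetter--Drinfeld module over $H(w,0)$ is a pair $(g,\eta)\in G\times\widehat G$ with $\eta(uw_s)=\chi(g)$ for all $s$. Here $\chi$ is the character of $G$ of order $2$. Since $w_s$ has odd order, $\eta(w_s)=1$, so $\eta$ is determined by $g$. Thus $\cZ$ has $2m$ invertible objects, and Theorem \ref{teo:geom}(c) lists all the invertible objects of $\cZ(\cC)$. Hence the weights of $\tau_\cC$ are determined by $\cZ$, up to an automorphism of $\wG$.

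We may therefore compute them for $\cC=\Rep H(w,0)$. There $\cC_\gamma$ contains a one-dimensional module, and conjugation by it is the Hopf automorphism $x_s\mapsto\gamma(w_s)x_s$ of $E(d)$. The weights on $W=V\oplus V^*$ are as stated.

(b) The quasi-exponent of a pointed Hopf algebra is the exponent of its group of group-like elements \cite{EG2}. So the eigenvalues of the Drinfeld element of $\cZ$, and hence those of its squared braiding, have order dividing $2m$.

Suppose that $\omega$ is non-trivial on the subgroup of prime order $p$, generated by $\gamma$. Then $\cZ(\Vect_\Gamma^\omega)$ has an invertible object $I$ of degree $\gamma$ whose self-braiding has order $p^2$. Take a non-zero $Z\in\cZ(\cC)$ of degree $\gamma$. Then $Z\boxtimes I$ is an object of $\cZ(\cC^\omega)$. The eigenvalues of its squared self-braiding have order divisible by $p^2$, a contradiction.
\end{proof}

\section{Liftings attached to a matroid}\label{sec:matroid}

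\subsection{The datum}
Fix a plane matroid $M$ on $\{1,\dots,k\}$. We double its points: let $E=\{i',i'':1\le i\le k\}$ and $d=|E|=2k\geq8$. For $I\subseteq E$, let $r(I)$ be the rank in $M$ of the image of $I$.

Choose distinct odd primes $p_0$ and $p_e$, $e\in E$. Let $\Gamma$ be cyclic of order $m=p_0\prod_ep_e$. Let $\Gamma_0,\Gamma_e\subset\Gamma$ be the subgroups of orders $p_0,p_e$, and choose $h_0,h_e\in\wG$ of these orders. Put
\[
\supp\gamma=\{e\in E:\gamma(h_e)\neq1\},\qquad r(\gamma)=r(\supp\gamma).
\]
Every subset of $E$ is a support. Automorphisms of $\Gamma$ preserve supports and the subgroups $\Gamma_0,\Gamma_e$.

Let $\mathcal N_M$ be the following numerical type. Its basis is $\{S_\gamma,\chi S_\gamma:\gamma\in\Gamma\}$, with $S_1=1$ and $\chi$ central of order $2$. The product and the projective covers are
\begin{equation}\label{eq:type}
S_\gamma S_{\gamma'}=(1+\chi)^{r(\gamma)+r(\gamma')-r(\gamma\gamma')}S_{\gamma\gamma'},\qquad
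P(S_\gamma)=P(\chi S_\gamma)=(1+\chi)^{d-2r(\gamma)}S_\gamma .
\end{equation}

Let $B=\{1',2',3'\}$, and index the basis of $V$ by $E$. Set
\[
w_b=(h_0h_b)^{-1}\quad(b\in B),\qquad w_e=h_0h_e\quad(e\notin B).
\]
These elements generate $\wG$. Let $\cZ_M=\cZ(\Rep H(w,0))$. Write $V^-$ for the span of the $x_b$, $b\in B$, and $V^+$ for the span of the other $x_e$.

A point $X\in\Real(M)(\C)$ is represented by vectors $X_1,\dots,X_k\in\C^3$, where $X_1,X_2,X_3$ is the standard basis and $X_4=(1,1,1)$. We scale each $X_i$ so that its first non-zero coordinate is $1$. The position of that coordinate depends only on $M$, so all the coordinates are regular functions on $\Real(M)$. Put $X_{i'}=X_{i''}=X_i$ and write $X_e=\sum_{b\in B}X_{eb}X_b$. Define
\[
H_X=H(w,\lambda),\qquad\lambda_{eb}=\lambda_{be}=X_{eb}\quad(e\notin B,\ b\in B),
\]
with all other entries of $\lambda$ equal to zero. This is a family of Hopf algebras of dimension $2^{d+1}m$ over $\Real(M)_\Q$.

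\subsection{The numerical type of the liftings}

\begin{prop}\label{prop:type}
The algebra $H_X$ does not depend on $X$. The category $\Rep H_X$ has numerical type $\mathcal N_M$ and center $\cZ_M$.
\end{prop}

\begin{proof}
The claim on the center holds for every $H(w,\lambda)$.

Fix $\gamma$ and put $t_e=\gamma(h_e)$. The form $\beta_\gamma$ vanishes on $V^+$ and on $V^-$, and $\beta_\gamma(x_e,x_b)=X_{eb}(1-t_e/t_b)$. So its rank is twice that of the matrix $\big(X_{eb}(t_b-t_e)\big)$.

A linear form $a$ on $\C^3$ lies in the kernel of this matrix if and only if the form $a'$ defined by $a'(X_b)=t_ba(X_b)$ satisfies $a'(X_e)=t_ea(X_e)$ for all $e$. The roots of unity $t_{i'},t_{i''}$ have coprime orders, so they are equal only when both are $1$. The condition therefore reads $a(X_i)=a'(X_i)=0$ if $\supp\gamma$ meets $\{i',i''\}$, and $a(X_i)=a'(X_i)$ otherwise. It holds exactly when $a$ vanishes on all $X_e$ with $e\in\supp\gamma$. Hence
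\[
\rk\beta_\gamma=2r(\gamma).
\]
By Proposition \ref{prop:Cliff}(a), the algebra $H_X$ is independent of $X$, and its Cartan matrix is as in \eqref{eq:type}.

It remains to compute tensor products. Grade $H_X$ by placing $V^\pm$ in degree $\pm1$ and $G$ in degree $0$; this is a Hopf algebra grading. Let $S_\gamma=\Lambda\big(V^+/(V^+\cap\rad\beta_\gamma)\big)$, with $V^+$ acting by multiplication, $V^-$ by contraction and $u$ by parity. It is a simple graded $H_\gamma$-module with Hilbert series $(1+q)^{r(\gamma)}$. The other simple $H_\gamma$-module is $\chi\ot S_\gamma$.

The graded simple $H_\gamma$-modules on which $u$ acts by parity are the shifts of $S_\gamma$, and the $j$-th shift is isomorphic to $\chi^j\ot S_\gamma$ as an ungraded module. Comparing Hilbert series, the graded multiplicity of $S_{\gamma\gamma'}$ in $S_\gamma\ot S_{\gamma'}$ is $(1+q)^{r(\gamma)+r(\gamma')-r(\gamma\gamma')}$. This gives \eqref{eq:type}.
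\end{proof}

\subsection{Recovering the configuration}
Let $\cC$ be any tensor category of numerical type $\mathcal N_M$. Since $d>2r(\gamma)$, the Cartan matrix shows that the blocks of $\cC$ are indexed by $\Gamma$, with simple objects $S_\gamma,\chi S_\gamma$. By \eqref{eq:type} they form a grading $\cC=\bigoplus\cC_\gamma$, which is canonical up to an automorphism of $\Gamma$.

The category $\cC_1$ has two simple objects, both invertible, and $\FPdim\cC_1=2^{d+1}>32$. By Theorem \ref{teo:EG}, $\cC_1\simeq\cD$. So $\cC$ is a $\Gamma$-extension of $\cD$. Define subspaces of $\Ext^1_\cC(\chi,\one)$ by
\[
N_e=\sum_{\gamma\in\Gamma_e}N(\cC_\gamma),\qquad \ell_i(\cC)=N_{i'}\cap N_{i''}.
\]
Up to linear isomorphism, the labelled collection $\big(\ell_i(\cC)\big)_i$ depends only on the tensor category $\cC$.

\begin{lema}\label{lem:recover}
The $\ell_i(\Rep H_X)$ are lines. They span a $3$-dimensional space, and there they form the configuration $X$.
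\end{lema}

\begin{proof}
Identify $(V^-)^*$ with $\C^3$ by sending $x_b^*$ to $X_b$. By Proposition \ref{prop:Cliff}(b), $N_e$ is spanned by $X_e\in(V^-)^*$ and a vector $y_e\in(V^+)^*$. Here $y_e=x_e^*$ for $e\notin B$, and $y_b=\sum_{e\notin B}X_{eb}x_e^*$ for $b\in B$. Since $X_{4'b}\neq0$, the vectors $y_{i'}$ and $y_{i''}$ are independent for every $i$. Thus $\ell_i=\C X_i$.
\end{proof}

The next lemma is the converse of the rank computation in Proposition \ref{prop:type}. Let $\Gamma$ act on $\C^E$ with weights $h_e$.

\begin{lema}\label{lem:linear}
Let $T\subseteq\C^E$ be a subspace with $\dim(T+\gamma T)/T=r(\gamma)$ for all $\gamma\in\Gamma$. Let $A_e\in T^*$ be the coordinate functions, and let $A_e^\vee\in\C^E/T$ be the images of the standard basis vectors. Then one of the two families $(A_e)$, $(A_e^\vee)$ has rank function $r$. In the other family, any three vectors are independent.
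\end{lema}

\begin{proof}
Let $r_A$ and $r_A^\vee$ be the rank functions of the two families. The hypothesis says that
\begin{equation}\label{eq:rank}
\rk\sum_{e\in\supp\gamma}\big(\gamma(h_e)-1\big)\,A_e\ot A_e^\vee=r(\supp\gamma).
\end{equation}
This has two consequences. First, $r\le r_A$ and $r\le r_A^\vee$. Second, if $I$ is independent for both $r_A$ and $r_A^\vee$, then $|I|=r(I)\le3$.

By the matroid intersection theorem \cite{Ed}, there is a partition $E=F\sqcup F'$ with $r_A(F)+r_A^\vee(F')\le3$. Then $r(F)+r(F')\le3$. A frame is not contained in the union of a line and a point, so $F$ or $F'$ is empty. Replacing $T$ by its annihilator, and $\gamma$ by $\gamma^{-1}$, interchanges the two families. So we may assume that $F=E$. Then $\dim T=r_A(E)=3$.

Let $|I|\le3$. Then $E\setminus I$ contains copies of at least three points of the frame, so $r_A(E\setminus I)\geq r(E\setminus I)=3$. Hence no non-zero vector of $T$ is supported on $I$. This means that the $A_e^\vee$, $e\in I$, are independent.

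In particular, every $r_A$-independent set is also $r_A^\vee$-independent, and so it is $r$-independent by \eqref{eq:rank}. Together with $r\le r_A$, this gives $r_A=r$.
\end{proof}

\subsection{The classification}

\begin{teor}\label{teo:main}
Let $M$ be a plane matroid. The map $X\mapsto\Rep H_X$ is a bijection from $\Real(M)(\C)$ onto the set of equivalence classes of tensor categories with numerical type $\mathcal N_M$ and center $\cZ_M$.
\end{teor}

\begin{proof}
The map is well defined by Proposition \ref{prop:type} and injective by Lemma \ref{lem:recover}. Let $\cC$ have numerical type $\mathcal N_M$ and center $\cZ_M$. We view it as a $\Gamma$-extension of $\cD$ and write $\tau=\tau_\cC$.

\emph{Step 1: the representation.} By Lemma \ref{lem:center}(a), after relabelling the grading by an automorphism of $\Gamma$, the weights of $\tau$ are the pairwise distinct characters $(h_0h_e)^{\pm1}$, $e\in E$. So $W=W^+\oplus W^-$, where $W^+\simeq\C^E$ has weights $h_0h_e$, and $W^-$ is identified with its dual by the symplectic form.

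\emph{Step 2: the Lagrangian subspace.} By \eqref{eq:type}, $\FPdim S_\gamma=2^{r(\gamma)}$, so $s(\cC_\gamma)=2^{2r(\gamma)+1}$. Theorem \ref{teo:geom}(a) gives
\[
\kappa(\tau(\gamma))=2r(\gamma).
\]
In particular $L$ is stable under $\Gamma_0$, whose eigenspaces are $W^+$ and $W^-$. Therefore $L=T\oplus T^\perp$, where $T\subseteq W^+$ and $T^\perp\subseteq W^-$ is its annihilator. The two summands contribute equally to $\kappa$, so $\dim(T+\gamma T)/T=r(\gamma)$.

Thus Lemma \ref{lem:linear} applies. Relabelling the grading by $\gamma\mapsto\gamma^{-1}$ interchanges $W^+$ and $W^-$, so we may assume that $(A_e)$ has rank function $r$. Then $A_{i'}$ and $A_{i''}$ are proportional, and the lines $\C A_{i'}\subset T^*$ form a point $X\in\Real(M)(\C)$. The configuration $X$ determines $T$ up to rescaling the coordinates of $\C^E$. Hence it determines the triple $(W,\tau,L)$ up to symplectic isomorphism.

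\emph{Step 3: the point $X$ is intrinsic.} We have $W/L=(\C^E/T)\oplus T^*$. By Theorem \ref{teo:geom}(a), $N_e$ is spanned by $A_e^\vee$ and $A_e$. By Lemma \ref{lem:linear}, $A^\vee_{i'}$ and $A^\vee_{i''}$ are independent. So $\ell_i(\cC)=\C A_{i'}$, that is, $X$ is the configuration $\big(\ell_i(\cC)\big)_i$.

\emph{Step 4: conclusion.} Apply Steps 1--3 to $\Rep H_X$. By Lemma \ref{lem:recover}, the resulting point of $\Real(M)$ is again $X$. So, with suitable labellings of the gradings, $\cC$ and $\Rep H_X$ have isomorphic triples $(W,\tau,L)$. By Theorem \ref{teo:geom}(b), $\cC\simeq(\Rep H_X)^\omega$ for some $\omega$. Both $\cC$ and $\Rep H_X$ have center $\cZ_M$, so $\omega$ is trivial by Lemma \ref{lem:center}(b).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose $M$ as in Theorem \ref{teo:Mnev}, and take $U=\Real(M)$, $\mathcal N=\mathcal N_M$ and $\cZ=\cZ_M$. The $H_X$ are liftings of $H(w,0)$, so they are pointed with group $G$ and have the same coalgebra. The rest of (a) and (b) is Proposition \ref{prop:type}, and (c) is Theorem \ref{teo:main}.
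\end{proof}

\subsection{Fields of definition}
A tensor category is \emph{defined over} $K\subseteq\C$ if it is obtained by extension of scalars from a $K$-linear one.

\begin{cor}\label{cor:fields}
Keep the notation of the Main Theorem, and let $K\subseteq\C$ be a subfield.
\begin{enumerate}
\item[(a)] $\Rep H_y$ is defined over $K$ if and only if $y\in U(K)$.
\item[(b)] Some tensor category with invariants $(\mathcal N,\cZ)$ is defined over $K$ if and only if $Y(K)\ne\emptyset$.
\item[(c)] For every non-constant $f\in\Z[t]$ there are invariants $(\mathcal N,\cZ)$, realized by a pointed Hopf algebra, such that every field of definition of every tensor category with these invariants contains a root of $f$.
\end{enumerate}
\end{cor}

\begin{proof}
The family is defined over $\Q$, so $H_y$ is defined over $K$ when $y\in U(K)$. Moreover, the conjugate of $\Rep H_y$ by an automorphism $\sigma$ of $\C$ is $\Rep H_{\sigma y}$. Suppose that $\Rep H_y$ is defined over $K$. By the uniqueness in the Main Theorem, $\sigma y=y$ for every $\sigma$ fixing $K$, so $y\in U(K)$. This proves (a).

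The fiber of $U$ over a $K$-point of $Y$ is a non-empty open subset of $\mathbb A^N_K$, so it has a $K$-point. This gives (b). For (c), take $Y=\operatorname{Spec}\Z[t]/(f)$.
\end{proof}

\section{Examples}\label{sec:ex}

Theorem \ref{teo:main} turns any explicit realization space into a complete list of tensor categories.

\begin{exemplo}
Let $M$ consist of five points in general position. Then $\Real(M)$ is the complement of six lines in $\mathbb P^2$. This surface parametrizes, without repetition, the tensor categories with invariants $(\mathcal N_M,\cZ_M)$.
\end{exemplo}

\begin{exemplo}
Let $M$ be the Fano matroid, which has no complex realization. The numerical type \eqref{eq:type} and the center $\cZ_M$ are still defined, but no complex tensor category has both.
\end{exemplo}

\begin{exemplo}
Let $M$ be the MacLane matroid on eight points. Its complex realizations correspond to the two roots of $t^2-t+1$. So exactly two tensor categories have invariants $(\mathcal N_M,\cZ_M)$. They are complex conjugate, and a subfield of $\C$ is a field of definition for them if and only if it contains $\sqrt{-3}$.
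\end{exemplo}

\begin{exemplo}
Let $Y$ be an integral model of the affine curve $a^4+b^4=1$, which has genus $3$. The tensor categories with the corresponding invariants are parametrized by a dense open subset of $Y_\C\times\mathbb A^N$. This variety receives no dominant rational map from an affine space. So although the liftings of $H(w,0)$ are given by free parameters, those with the prescribed numerical type admit no rational parametrization.
\end{exemplo}

\end{document}
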